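\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:ext}}
\newtheorem*{thmC}{Theorem \ref{thm:sync}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\hsyn}{h_{\mathrm{syn}}}

\begin{document}

\title[Open and bi-continuing codes from arbitrary shifts]
{Open and bi-continuing codes from arbitrary shift spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By coloring follower and predecessor sets, we attach to every shift space $X$
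a conjugacy invariant $c(X)\le h(X)$. Let $Y$ be an irreducible shift of finite
type. If $h(Y)<c(X)$ and there is any code from $X$ to $Y$, then $Y$ is a factor
of $X$ by an open bi-continuing code with a bi-retract. If $h(Y)>c(X)$, there is
no such factor code. Almost specified shifts satisfy $c(X)=h(X)$, so this
contains a theorem of Jung, and we generalize his extension theorem as well.
We also answer his question on open codes from synchronized systems: the answer
is affirmative for a target $Y$ exactly when $Y$ has a point of period $\per(Y)$.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

A factor code from a shift space $X$ onto a shift space $Y$ cannot raise entropy.
It also forces the \emph{periodic condition} $P(X)\searrow P(Y)$: for every
$n\ge1$, if $\sigma^n$ fixes a point of $X$ then it fixes a point of $Y$. We ask
what else is needed when the code is required to be open, or to map stable and
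unstable sets onto stable and unstable sets.

For irreducible shifts of finite type with $h(X)>h(Y)$, Boyle \cite{Boy} showed
that the periodic condition already yields a factor code, and Boyle and Tuncel
\cite{BT} showed that the code can be taken right continuing. Thomsen \cite{Tho}
extended Boyle's theorem to synchronized domains.

The closest earlier work is that of Jung \cite[Theorem 5.2]{Jung}. He proved that
if $X$ is almost specified, then every irreducible shift of finite type which is
a lower entropy factor of $X$ is a factor by a code which is bi-continuing with a
bi-retract, or equivalently open with a uniform lifting length. He showed that
this fails for synchronized domains, and asked whether an open factor code still
exists there \cite[Remark 5.3]{Jung}. Later papers have studied the properties of
continuing and semi-open codes \cite{Yoo,AJ}, and factor theorems for sofic
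targets \cite{Kri} and in higher dimensions \cite{BMP,Mey}. We know of no work
which enlarges the class of domains in Jung's theorem or answers his question.

In this paper we remove every hypothesis on the domain. Entropy is then no longer
the right threshold. We replace it by the \emph{capacity} $c(X)$, which is defined
from the language of $X$ alone (see Definition \ref{def:cap}). The main result is
the following.

\begin{thmA}
Let $X$ be any shift space and $Y$ an irreducible shift of finite type of period
$q$. If $h(Y)<c(X)$, then the following are equivalent.
\begin{enumerate}
\item Some factor code $X\to Y$ is bi-continuing with a bi-retract.
\item Some factor code $X\to Y$ is open with a uniform lifting length.
\item There is a factor code $X\to Y$.
\item There is a code $X\to Y$.
\item $P(X)\searrow P(Y)$, and there is a continuous $\tau:X\to\Z/q\Z$ with
$\tau\circ\sigma=\tau+1$.
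\end{enumerate}
If $h(Y)>c(X)$, then \textup{(1)} and \textup{(2)} are false.
\end{thmA}

Almost specified shifts have $c(X)=h(X)$, so Jung's theorem is a special case.
The same equality holds for the Dyck shifts, which are not synchronized, and for
some shifts of positive entropy without periodic points. We also compute $c(X)$
for all sofic shifts, including reducible ones (see \S3). We do not decide the
case $h(Y)=c(X)$. For irreducible $X$ of finite type it is the equal entropy case,
which is excluded in \cite{Jung} too.

The constructions in \cite{BT,Jung} lead a point of $X$ into a subshift of finite
type which covers $Y$ by a closing code. A general $X$ contains no such subshift.
We instead write self-delimiting messages into $X$, in a way that can be started
after any past or before any future. This also gives an extension theorem. Call a
subshift of $X$ \emph{thin} if it can be left in bounded time in both directions
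(see Definition \ref{def:thin}). All proper subshifts of an almost specified shift
are thin, so the next result generalizes the extension statement of
\cite[Theorem 5.5]{Jung}.

\begin{thmB}
Let $X$ be a shift space and $Y$ an irreducible shift of finite type with
$h(Y)<c(X)$. Let $\tilde\phi$ be the restriction of a code $X\to Y$ to a subshift
$\widetilde X$. If $\widetilde X$ is thin, then $\tilde\phi$ extends to an open
bi-continuing factor code $X\to Y$ with a bi-retract. If $\tilde\phi$ is not onto,
then such an extension exists only if $\widetilde X$ is thin.
\end{thmB}

Without a uniform lifting length, an open code may exist above the capacity. Our
last theorem answers Jung's question for each target. In particular, for mixing
$Y$ the answer is yes if $Y$ has a fixed point and no otherwise.

\begin{thmC}
For an irreducible shift of finite type $Y$ of period $q$, the following are
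equivalent.
\begin{enumerate}
\item $\sigma^q$ fixes a point of $Y$.
\item Every synchronized system $X$ which factors onto $Y$ and satisfies
$\hsyn(X)>h(Y)$ has an open factor code onto $Y$.
\end{enumerate}
\end{thmC}

We now fix notation, referring to \cite{LM} for background. Shift spaces are
two-sided, over finite alphabets, and nonempty, except that a subshift called
$\widetilde X$ may be empty. We write $\B_n(X)$ for the set of words of length $n$
in $X$, $\B(X)$ for the set of all words, and $X^-$ and $X^+$ for the sets of left
and right infinite rays of points of $X$. A \emph{code} is a continuous map
$\phi$ commuting with the shift $\sigma$. It has \emph{radius} $r$ if $x_{[-r,r]}$
determines $\phi(x)_0$.

A word $v$ is \emph{synchronizing} if $uv,vu'\in\B(X)$ implies $uvu'\in\B(X)$. A
\emph{synchronized system} is an irreducible shift space with such a word. Its
\emph{synchronized entropy}
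\[
\hsyn(X)=\limsup_{n\to\infty}\frac1n\log\bigl|\{u\in\B_n(X):vuv\in\B(X)\}\bigr|
\]
does not depend on $v$ (see \cite{Tho} and \cite[\S5]{Jung}). As in \cite{Jung},
$X$ is \emph{almost specified} if there is an $N$ such that any two of its words
can be joined by a word of length at most $N$. Irreducible sofic shifts have this
property.

An irreducible shift of finite type $Y$ will be taken to be the edge shift of a
strongly connected graph. Its period $q=\per(Y)$ is the greatest common divisor of
the lengths of the cycles. The vertices fall into classes indexed by $\Z/q\Z$, and
each edge raises the class by one. For all large $\ell$, every vertex of class $j$
is joined to every vertex of class $j+\ell$ by a path of length $\ell$. The
\emph{phase} of $y\in Y$ at $i$ is the class of the initial vertex of $y_i$. The
phase at one coordinate determines it at all coordinates.

\section{Colorings and continuing codes}

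A code $\phi:X\to Y$ is \emph{right continuing} if every $y\in Y$ left asymptotic
to $\phi(x)$ has a preimage left asymptotic to $x$. It has \emph{right retract}
$R\ge0$ if every $y$ which agrees with $\phi(x)$ on $(-\infty,0]$ has a preimage
which agrees with $x$ on $(-\infty,-R]$. Such a code is right continuing. The left
versions are symmetric, and the prefix \emph{bi} means that both versions hold.
The code is \emph{open with a uniform lifting length} if there is an $l$ such that,
for all $k$, every $y$ which agrees with $\phi(x)$ on $[-k-l,k+l]$ has a preimage
which agrees with $x$ on $[-k,k]$. The existence of retracts and of uniform
lifting lengths is invariant under conjugacy.

\begin{lem}\cite[Lemma 2.1]{Jung}\label{lem:jung}
A code from a shift space to a shift of finite type is open with a uniform lifting
length if and only if it is bi-continuing with a bi-retract.
\end{lem}

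The \emph{follower set} of $p\in X^-$ and the \emph{predecessor set} of
$p'\in X^+$ of depth $n$ are
\[
F_n^+(p)=\{u\in\B_n(X):pu\in X^-\},\qquad F_n^-(p')=\{u\in\B_n(X):up'\in X^+\}.
\]

\begin{defn}\label{def:cap}
A map $f:\B_n(X)\to S$ is a \emph{right coloring} if it maps every follower set of
depth $n$ onto $S$, and a \emph{left coloring} if it maps every predecessor set of
depth $n$ onto $S$. Let $\chi_n^+(X)$ and $\chi_n^-(X)$ be the largest possible
values of $|S|$ in the two cases. Put
\[
c^\pm(X)=\lim_{n\to\infty}\frac1n\log\chi_n^\pm(X),\qquad
c(X)=\min\{c^+(X),c^-(X)\}.
\]
We call $c(X)$ the \emph{capacity} of $X$.
\end{defn}

If $f$ and $g$ are right colorings of $\B_m(X)$ and $\B_n(X)$, then
$uv\mapsto(f(u),g(v))$ is a right coloring of $\B_{m+n}(X)$: choose first $u$ and
then $v$. For left colorings, choose in the opposite order. Thus
$\chi^\pm_{m+n}\ge\chi^\pm_m\chi^\pm_n$, so the limits exist. They are at most
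$h(X)$. By merging colors we can obtain colorings with any smaller positive number
of colors.

A right coloring is the decoder of a block-decodable encoder in the sense of
constrained coding (see \cite{CM}), with the extra demand that the encoder can
start after every past. The following lemma explains its relevance here.

\begin{lem}\label{lem:pull}
Let $\phi:X\to Y$ be a code of radius $r$ with right retract $R$, and put $t=R+r$.
Define $\Phi:\B_{t+\ell+r}(X)\to\B_\ell(Y)$ by
$\Phi(x_{[0,t+\ell+r)})=\phi(x)_{[t,t+\ell)}$. Then the image under $\Phi$ of each
follower set of depth $t+\ell+r$ contains a follower set of $Y$ of depth $\ell$.
\end{lem}
\begin{proof}
Let $p=x_{(-\infty,0)}$ with $x\in X$, and let $p'=\phi(x)_{(-\infty,t)}$. Given
$v\in F^+_\ell(p')$, take $y\in Y$ with $y_{(-\infty,t+\ell)}=p'v$. It has a
preimage $\bar x$ which agrees with $x$ on $(-\infty,t-1-R]$, hence on
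$(-\infty,0)$. The word $\bar x_{[0,t+\ell+r)}$ follows $p$ and is mapped to $v$.
\end{proof}

\begin{prop}\label{prop:mono}
If a code $X\to Y$ has a right retract, then $c^+(X)\ge c^+(Y)$. If it has a left
retract, then $c^-(X)\ge c^-(Y)$. In particular $c^+$, $c^-$ and $c$ are conjugacy
invariants.
\end{prop}
\begin{proof}
By Lemma \ref{lem:pull}, if $f$ is a right coloring of $\B_\ell(Y)$, then
$f\circ\Phi$ is a right coloring. Hence $\chi^+_{t+\ell+r}(X)\ge\chi^+_\ell(Y)$ for
all $\ell$. The left case is symmetric. A conjugacy has a radius of its inverse as
a bi-retract.
\end{proof}

\begin{defn}\label{def:thin}
A subshift $\widetilde X\subset X$ is \emph{thin} if for some $E\ge1$, no follower
set and no predecessor set of $X$ of depth $E$ is contained in
$\B_E(\widetilde X)$.
\end{defn}

The same then holds at all greater depths. The empty subshift is thin. So is every
subshift with $h(\widetilde X)<c(X)$, because $|F_n^\pm(p)|\ge\chi_n^\pm(X)$.

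Right and left colorings may be unrelated, but we shall need one signal which can
be controlled from both sides. We obtain it by addition, on the model of Hedlund's
bipermutive maps \cite{Hed}.

\begin{lem}\label{lem:signal}
Suppose that $c(X)>0$ and $\widetilde X\subset X$ is thin. Then for some $n$ there
is a map $s:\B_n(X)\to\{0,1\}$ which is both a right and a left coloring and which
vanishes on $\B_n(\widetilde X)$.
\end{lem}
\begin{proof}
For large $k$ there are a right coloring $f$ and a left coloring $g$ of $\B_k(X)$
with values in $\Z/2\Z$. Let $E$ be as in Definition \ref{def:thin} and $n=2k+E$.
For $uev\in\B_n(X)$ with $|u|=|v|=k$, put
\[
s(uev)=\begin{cases} g(u)+f(v)&\text{if } e\notin\B(\widetilde X),\\
0&\text{if } e\in\B(\widetilde X).\end{cases}
\]
After any left ray we can write some $u$, then some $e\notin\B(\widetilde X)$, and
then a word $v$ with either value of $f(v)$. Before any right ray we can write $v$,
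then $e\notin\B(\widetilde X)$, and then a word $u$ with either value of $g(u)$.
\end{proof}

\section{Computing the capacity}

We now compare capacity with entropy. The next lemma is the standard random
coloring argument, familiar from coding for memories whose defects are known only
to the encoder (see \cite{KV}).

\begin{lem}\label{lem:random}
Suppose that we are given at most $k$ subsets of $\B_n(X)$, each with at least
$m\ge1$ elements, and that every follower set of depth $n$ contains one of them.
Then
\[
\chi_n^+(X)\ge\left\lfloor\frac{m}{1+\log(km)}\right\rfloor .
\]
The same holds for predecessor sets and $\chi_n^-(X)$.
\end{lem}
\begin{proof}
Let $Q$ be the right side. We may assume $Q\ge1$. Color the words independently
and uniformly with $Q$ colors. The probability that one of the given sets misses a
color is at most $kQe^{-m/Q}\le Q/(em)<1$.
\end{proof}

\begin{prop}\label{prop:as}
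If $X$ is almost specified, then $c(X)=h(X)$ and every proper subshift of $X$ is
thin.
\end{prop}
\begin{proof}
By symmetry it is enough to treat follower sets. Let $N$ bound the lengths of the
joining words. By compactness, for all $p\in X^-$ and $v\in\B(X)$ there is a word
$u$ with $|u|\le N$ and $puv\in X^-$. Taking $v\notin\B(\widetilde X)$ and
$E=N+|v|$ proves the second assertion.

An almost specified shift has a synchronizing word $v$ (\cite{Ber}; see
\cite[Lemma 3.1]{Jung}). So for large $n$, every follower set of depth $n$ contains
one of the sets
\[
H_u=\{uvz: |uvz|=n,\ vz\in\B(X)\},\qquad |u|\le N,\quad uv\in\B(X).
\]
The number of these sets is bounded independently of $n$. Each word $z'$ of length
$n-2N-|v|$ gives an element of $H_u$ beginning with $uvu'z'$, where $|u'|\le N$.
That element and $|u'|$ determine $z'$. Thus
$|H_u|\ge|\B_{n-2N-|v|}(X)|/(N+1)$, and Lemma \ref{lem:random} gives
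$c^+(X)\ge h(X)$.
\end{proof}

The least size of a follower set of depth $n$ is supermultiplicative in $n$, and
likewise for predecessor sets. So we may define
\[
h^\pm(X)=\lim_{n\to\infty}\frac1n\log\min_p|F_n^\pm(p)|.
\]
Clearly $c^\pm(X)\le h^\pm(X)\le h(X)$.

\begin{prop}\label{prop:few}
Let $k_n$ be the number of distinct follower sets of $X$ of depth $n$. If
$\log(1+\log k_n)=o(n)$, then $c^+(X)=h^+(X)$, and similarly on the left. In
particular, $c(X)=\min\{h^+(X),h^-(X)\}$ for every sofic shift. If $X$ is the edge
shift of an essential graph, then $c(X)$ is the least entropy of an irreducible
component which is a source or a sink.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:random} to the follower sets themselves. In a finite
presentation of a sofic shift, $F_n^+(p)$ depends only on the set of terminal
vertices of paths labeled $p$, so $k_n$ is bounded. In a graph, the growth rate of
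the number of paths leaving a vertex is the largest entropy of a component
accessible from it. Every vertex has access to a sink component, so the minimum
over vertices is the least entropy of a sink component. Predecessor sets give the
source components.
\end{proof}

\begin{exam}
(1) Let $X$ be the Dyck shift on $m\ge2$ pairs of brackets. It is not synchronized,
and $h(X)=\log(m+1)$ \cite{Kri74}. Every past can be followed by each opening
bracket and by at least one closing bracket. Give the opening brackets distinct
colors, and give all closing brackets one further color. This shows that
$\chi_1^+(X)\ge m+1$. By symmetry, $c(X)=h(X)$.

(2) Let $X$ be the product of a shift space $X_0$ and the full $m$-shift, $m\ge2$.
Coloring by the second coordinate gives $c(X)\ge\log m$. If $X_0$ is Sturmian,
then $c(X)=h(X)$ although $X$ has no periodic point. If $X_0$ is an $S$-gap shift
in which consecutive elements of $S$ have unbounded differences, then $X_0$ has a
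one-element follower set of every depth. In this case $c(X)=\log m<h(X)$.
\end{exam}

In general one cannot replace colorings by counting. The following example imitates
the obstruction of Santha and Vazirani \cite{SV} to extracting a random bit from an
adversarial source.

\begin{exam}
Call a nonempty set $T\subset\{0,1,2\}^n$, $n\ge1$, \emph{binary} if each proper
prefix of a word of $T$ has exactly two one-letter extensions which are prefixes of
words of $T$. List all binary sets as $T_1,T_2,\dots$. Let $X$ consist of the
sequences over $\{0,1,2,a,\#\}$ in which, for each $k\ge1$, every occurrence of
$\#a^k\#$ is immediately followed by a word of $T_k$.

At any moment at most one such requirement is pending. Hence every left ray can be
followed by at least two letters. Every right ray can be preceded by $0$, $1$ and
$2$. Thus $h^\pm(X)\ge\log2$. On the other hand, $T_k$ is a follower set of
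$0^\infty\#a^k\#$. Every map from $\{0,1,2\}^n$ to two colors is constant on a
binary set: by induction find one below each first letter, and keep two of the same
color. So $\chi_n^+(X)=1$ for all $n$, and $c(X)=0$.
\end{exam}

\section{Construction of bi-continuing codes}

In this section we modify a given code so that it becomes bi-continuing. The
``links'' in the proof play the role of the transitions between high and low
stretches in \cite{BT,Jung}.

\begin{thm}\label{thm:construct}
Let $X$ be a shift space, $\widetilde X\subset X$ a thin subshift, and $Y$ an
irreducible shift of finite type with $h(Y)<c(X)$. For every code $\psi:X\to Y$
there is a factor code $\phi:X\to Y$ which has a bi-retract and agrees with $\psi$
on $\widetilde X$.
\end{thm}

\begin{proof}
The proof has three parts. Part I defines $\phi$. Part II shows how to write a
prescribed message into a point of $X$. Part III uses this to lift points of $Y$.

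\medskip\noindent\textsf{Part I.}
Let $r$ be a radius of $\psi$. Choose $N\ge1$ such that for every $\ell\ge N$, each
vertex of class $j$ in the graph of $Y$ is joined to each vertex of class $j+\ell$
by a path of length $\ell$. Take $n$ and $s$ from Lemma \ref{lem:signal}. Since
$c(X)>h(Y)$, there are an integer $M>n+r$ coprime to $n$, a set $S$ with
$|S|>e^{Mh(Y)}$, a right coloring $f^+:\B_{M-n}(X)\to S$ and a left coloring
$f^-:\B_{M-n}(X)\to S$. Put
\[
w=2Mn,\qquad K=4w+N,\qquad \Lambda=|\B_{2K}(Y)|.
\]
Finally choose a multiple $L$ of $M$ so large that $L>2K$ and
\begin{equation}\label{eq:count}
|S|^{(\ell-6w)/M}\ge\Lambda\,|\B_\ell(Y)|\qquad\text{for }\ell\in\{L,2L\}.
\end{equation}

A \emph{marker} is a word of length $2w$ made of $4M$ consecutive blocks of length
$n$, on each of which $s=1$. A point or ray $x$ has a \emph{mark} at $a$ if
$x_{[a-w,a+w)}$ is a marker. If $a<b$ are consecutive marks, we call $[a,b)$
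\begin{itemize}
\item a \emph{right packet} if $L-2w<b-a\le L$, and
\item a \emph{left packet} if $2L-2w<b-a\le 2L$.
\end{itemize}
These two cases exclude each other. Distinct packets are disjoint, and each has
length greater than $6w+2N$ and at most $2L$.

Every packet carries a path and a key, as follows. By \eqref{eq:count}, for
$\ell\in\{L,2L\}$ and each class $j$ we can fix a surjection
\[
\Delta_{\ell,j}:S^{(\ell-6w)/M}\longrightarrow
\{\text{paths of length $\ell$ starting in class $j$}\}\times\Z/\Lambda\Z .
\]
The \emph{text} of a right packet $[a,b)$ is the sequence
\[
f^+(x_{[i+n,i+M)}),\qquad i=a+3w,\ a+3w+M,\ \dots,\ a+L-3w-M .
\]
Apply $\Delta_{L,j}$ to it, where $j$ is the phase of $\psi(x)$ at $a$. We obtain
the \emph{path} of the packet, which we place on $[a,a+L)$, and its \emph{key} in
$\Z/\Lambda\Z$. The text of a left packet $[a,b)$ is
\[
f^-(x_{[i-M,i-n)}),\qquad i=b-3w,\ b-3w-M,\ \dots,\ b-2L+3w+M .
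\]
We apply $\Delta_{2L,j}$, where $j$ is the phase of $\psi(x)$ at $b-2L$, and place
the path on $[b-2L,b)$. In either case the path covers $[a,b)$ and has the phase of
$\psi(x)$. Both the path and the key are determined by $x_{[a-w,b+w)}$.

The \emph{core} of the packet $[a,b)$ is $[a+N,b-N)$. A \emph{gap} is a maximal
interval, possibly infinite, which meets no core. Each gap has length at least
$2N$. A gap of length at most $2K$ is called a \emph{link}. In a longer gap, the
$K$ coordinates next to each adjacent core form a link. So every link has length in
$[N,2K]$ and touches one or two cores, and no two links touch each other.

For each $\ell\in[N,2K]$ and each pair of vertices $I,J$ joined by a path of length
$\ell$, fix a surjection $\Psi_{\ell,I,J}$ from $\Z/\Lambda\Z$ onto the set of such
paths. Define $\phi(x)$ by three rules.
\begin{enumerate}
\item[i)] On a core, $\phi(x)$ agrees with the path of the packet.
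\item[ii)] Outside the cores and links, $\phi(x)$ agrees with $\psi(x)$.
\item[iii)] On a link of length $\ell$, $\phi(x)$ is $\Psi_{\ell,I,J}(\kappa)$.
Here $I$ and $J$ are the vertices which rules i) and ii) prescribe at its two ends,
and $\kappa$ is the sum of the keys of the packets whose cores it touches.
\end{enumerate}
Rules i) and ii) respect the phase of $\psi(x)$, so the path in iii) exists. Hence
$\phi(x)$ is a point of $Y$ with the same phase as $\psi(x)$. The rules commute with
the shift and use a bounded window, so $\phi$ is a code. A point of $\widetilde X$
has no marks, so $\phi=\psi$ on $\widetilde X$.

\medskip\noindent\textsf{Part II.}
A \emph{frame} is a word $uv$ with $|u|=n$, $|v|=M-n$ and $s(u)=0$. Its color is
$f^+(v)$. Since $s$ and $f^+$ are right colorings, every left ray of $X$ can be
followed by a marker, and by a frame of any prescribed color.

\begin{claim}\label{cl:quiet}
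If $u$ and $v$ are concatenations of frames and $|e|<M$, then $uev$ contains no
marker.
\end{claim}

Suppose that it contains one. Of its $4M$ blocks, at most $M$ lie neither within
$u$ nor within $v$. So $M$ consecutive blocks lie within the same one of these two
words. As $\gcd(n,M)=1$, their initial coordinates represent all residues modulo
$M$. One of them is therefore the initial block of a frame. On this block $s$ is
both $1$ and $0$, which proves the claim.

\begin{claim}\label{cl:write}
Let $z$ be a left ray of $X$, indexed by $(-\infty,b+w)$, with a mark at $b$. There
is an $a\in[b,b+2w)$ such that for every $t\in S^{(L-6w)/M}$, the ray $z$ extends
to a ray indexed by $(-\infty,a+L+w)$ which has a mark at $a+L$ and a right packet
beginning at $a$ with text $t$.
\end{claim}

First fill $[b+w,b+3w)$ with frames. This determines all marks up to $b+2w$. Let
$a$ be the last mark in $[b,b+2w)$. Now let $t$ be given. Append any admissible
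word of length less than $M$ so that the next free coordinate is congruent to $a$
modulo $M$. This coordinate is at most $a+3w$. From there write frames until all
coordinates before $a+L-w$ are filled, giving the frames in $[a+3w,a+L-3w)$ the
colors $t$. Then write a marker on $[a+L-w,a+L+w)$.

By Claim \ref{cl:quiet}, no marker occurs within $[b+w,a+L-w)$. So there is no mark
in $[b+2w,a+L-2w]$, and the first mark after $a$ lies in $(a+L-2w,a+L]$. Thus a
right packet begins at $a$, and its text is $t$. This proves the claim.

\medskip\noindent\textsf{Part III.}
We show that $10L$ is a right retract. Let $x\in X$ and $y\in Y$ satisfy
$\phi(x)_{(-\infty,0]}=y_{(-\infty,0]}$. We first choose $b$ and a ray $z$, indexed
by $(-\infty,b+w)$, with a mark at $b$. We say that a packet $[a,e)$ \emph{ends} at
$e$.

\smallskip
\textsf{Case} 1. Some packet of $x$ ends at a coordinate $b\in[-10L,0]$. Put
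$z=x_{(-\infty,b+w)}$.

\smallskip
\textsf{Case} 2. No packet of $x$ ends in $[-10L,0]$. Then no packet of $x$ meets
$[-10L,-2L]$. If $x$ has a mark in $[-8L,-5L]$, let $b$ be one and put
$z=x_{(-\infty,b+w)}$. Otherwise put $b=-5L$, and let $z$ be $x_{(-\infty,b-w)}$
followed by a marker. With this second choice, $z$ and $x$ have the same marks up
to $b-2w$. The first later mark of $z$ is more than $3L-2w>2L$ away from every
earlier mark, and the remaining marks up to $b$ are within $2w$ of it. So no packet
of $z$ ends in $(b-2w,b]$. With either choice, the packets of $z$ are exactly the
packets of $x$ which end before $-10L$.

\smallskip
Starting from $z$ and $b_0=b$, apply Claim \ref{cl:write} repeatedly. Step $i\ge1$
gives $a_i\in[b_{i-1},b_{i-1}+2w)$, a mark at $b_i=a_i+L$, and a right packet
$P_i=[a_i,e_i)$ with $b_i-2w<e_i\le b_i$. The text of $P_i$ may be chosen freely
after $a_i$ and all earlier packets are known. In the limit we get a point
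$\bar x\in X$ which agrees with $x$ on $(-\infty,-10L]$.

Since $a_1-b<2w$ and $a_{i+1}-e_i<4w$, the $P_i$ are the only packets of $\bar x$
which end after $b$. The gap between the cores of $P_i$ and $P_{i+1}$ has length
less than $4w+2N\le2K$, so it is a single link. Let $J_i$ be the link just before
the core of $P_i$, and write $J_1=[j,a_1+N)$. We assert that, whatever texts are
chosen,
\begin{equation}\label{eq:past}
\phi(\bar x)_{(-\infty,j)}=\phi(x)_{(-\infty,j)}=y_{(-\infty,j)} .
\end{equation}

In Case 1, the gap before the core of $P_1$ is $[b-N,a_1+N)$. It is a single link,
so $j=b-N<0$. The points $x$ and $\bar x$ have the same packets ending at or before
$b$, with the same paths and keys, and the last of their cores ends at $j$. Also
$\psi(x)$ and $\psi(\bar x)$ agree on $(-\infty,b]$, since $r<w$. The three rules
now give \eqref{eq:past}.

In Case 2, the two points have the same packets ending before $-10L$, with the same
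paths and keys. In both points $[-10L,-8L)$ lies in a gap of length greater than
$2K$, and these two gaps have the same left end, possibly $-\infty$. Hence
$j=a_1+N-K=a_1-4w$, and so
\[
-9L<j<b-2w<-5L .
\]
The link at the left end of the gap, if there is one, ends before $-9L$. The link
at its right end in $x$, if there is one, begins after $-3L$. So $x$ and $\bar x$
have the same cores and links in $(-\infty,j)$. They agree on $(-\infty,b-w)$, so
$\psi(x)$ and $\psi(\bar x)$ agree on $(-\infty,j)$. Again \eqref{eq:past} follows.

We now choose the texts in order. The points $\psi(\bar x)$, $\psi(x)$, $\phi(x)$
and $y$ all have the same phase. As the maps $\Delta$ are onto, we can give $P_i$
the path $y_{[a_i,a_i+L)}$ together with any key. By \eqref{eq:past} when $i=1$,
and by the choice of the path of $P_{i-1}$ when $i>1$, the vertices prescribed at
both ends of $J_i$ are then those of $y$. The interval $J_i$ is already known at
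this stage, and so is the key of the other packet whose core touches it, if there
is one. As the maps $\Psi$ are onto, we can choose the key of $P_i$ so that rule
iii) writes $y_{J_i}$ on $J_i$. The links $J_i$ and the cores of the $P_i$ cover
$[j,\infty)$. Therefore $\phi(\bar x)=y$.

For the left retract, reverse the direction of time. A frame is now a word $vu$
with $s(u)=0$ and color $f^-(v)$. Since $s$ and $f^-$ are left colorings, Part II
with $2L$ in place of $L$ writes left packets with prescribed texts. About the
packets of $x$, Part III used only that their lengths lie in $(4w,2L]$ and that a
packet $[a,b)$, its path and its key are determined by $x_{[a-w,b+w)}$. These facts
and the rules i)--iii) are symmetric, so $10L$ is also a left retract.

Finally, $\phi(X)$ is closed and contains all points left asymptotic to a given
$\phi(x)$. These are dense in $Y$, so $\phi$ is onto.
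\end{proof}

\begin{rem}
Suppose only that $h(Y)<c^+(X)$ and that there is a code $X\to Y$. Take for $s$ any
right coloring with two colors, and omit the left packets. The same proof gives a
factor code with a right retract. By Propositions \ref{prop:mono} and
\ref{prop:as}, there is none when $h(Y)>c^+(X)$. Thus $c^+$ is the threshold in the
one-sided problem of Boyle and Tuncel.
\end{rem}

\section{Factor theorems below capacity}

It remains to decide when there is a code to start from. For this we use Boyle's
Extension Lemma, in the form stated in \cite[Lemma 4.3]{Jung}.

\begin{lem}\cite{Boy}\label{lem:boyle}
If $Y$ is a mixing shift of finite type and $X$ is a shift space with
$P(X)\searrow P(Y)$, then each code into $Y$ defined on a proper subshift of $X$ is
the restriction of a code $X\to Y$.
\end{lem}

\begin{thm}\label{thm:main}
Let $X$ be any shift space and $Y$ an irreducible shift of finite type of period
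$q$. If $h(Y)<c(X)$, then the following are equivalent.
\begin{enumerate}
\item Some factor code $X\to Y$ is bi-continuing with a bi-retract.
\item Some factor code $X\to Y$ is open with a uniform lifting length.
\item There is a factor code $X\to Y$.
\item There is a code $X\to Y$.
\item $P(X)\searrow P(Y)$, and there is a continuous $\tau:X\to\Z/q\Z$ with
$\tau\circ\sigma=\tau+1$.
\end{enumerate}
If $h(Y)>c(X)$, then \textup{(1)} and \textup{(2)} are false.
\end{thm}
\begin{proof}
By Lemma \ref{lem:jung}, (1) and (2) are always equivalent. By Propositions
\ref{prop:mono} and \ref{prop:as} they imply $c(X)\ge c(Y)=h(Y)$, which is the last
assertion. Clearly (2)$\Rightarrow$(3)$\Rightarrow$(4). Theorem
\ref{thm:construct} with $\widetilde X=\emptyset$ gives (4)$\Rightarrow$(1). If
$\psi:X\to Y$ is a code, then (5) holds with $\tau(x)$ the phase of $\psi(x)$ at
$0$.

Assume (5). Let $X_0=\tau^{-1}(0)$, and let $Y_0$ be the set of points of $Y$ with
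phase $0$ at $0$. Under $\sigma^q$, the first is conjugate to a shift space and the
second to a mixing shift of finite type. If $\sigma^{qk}$ fixes a point of $X_0$,
then it fixes a point of $Y$, and a shift of that point lies in $Y_0$. So Lemma
\ref{lem:boyle} applies to the disjoint union of $X_0$ and $Y_0$ and the identity
map of $Y_0$. It yields a continuous map $\theta:X_0\to Y_0$ commuting with
$\sigma^q$. Setting $\psi(\sigma^ix)=\sigma^i\theta(x)$ for $x\in X_0$ and
$0\le i<q$ defines a code $X\to Y$.
\end{proof}

When $X$ is an irreducible shift of finite type, the periodic condition implies
that $q$ divides $\per(X)$, so $\tau$ exists. With Proposition \ref{prop:as}, this
recovers all of \cite[Theorem 5.2]{Jung}. For reducible domains we get the
following extension of \cite[Corollary 5.4]{Jung}.

\begin{cor}
Let $X$ be the edge shift of an essential graph, and let $c$ be the least entropy
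of a source or sink component. An irreducible shift space $Y$ with $h(Y)\ne c$ is
an open factor of $X$ if and only if $Y$ is of finite type, $h(Y)<c$, and condition
\textup{(5)} of Theorem \ref{thm:main} holds.
\end{cor}
\begin{proof}
An open factor code on a shift of finite type has an image of finite type and a
uniform lifting length \cite[Lemma 2.3 and Proposition 2.4]{Jung}. Now apply
Proposition \ref{prop:few} and Theorem \ref{thm:main}.
\end{proof}

\begin{thm}\label{thm:ext}
Let $X$ be a shift space and $Y$ an irreducible shift of finite type with
$h(Y)<c(X)$. Let $\tilde\phi$ be the restriction of a code $X\to Y$ to a subshift
$\widetilde X$. If $\widetilde X$ is thin, then $\tilde\phi$ extends to an open
bi-continuing factor code $X\to Y$ with a bi-retract. If $\tilde\phi$ is not onto,
then such an extension exists only if $\widetilde X$ is thin.
\end{thm}
\begin{proof}
The first assertion follows from Theorem \ref{thm:construct} and Lemma
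\ref{lem:jung}. Suppose that such an extension exists and that $\widetilde X$ is not
thin. By symmetry we may assume that $\B(\widetilde X)$ contains follower sets of
$X$ of arbitrarily large depth. By Lemma \ref{lem:pull}, the language of
$\tilde\phi(\widetilde X)$ contains follower sets of $Y$ of arbitrarily large depth.
So $\tilde\phi(\widetilde X)$ is not thin in $Y$, and it equals $Y$ by Proposition
\ref{prop:as}.
\end{proof}

If $Y$ is mixing and $P(X)\searrow P(Y)$, then by Lemma \ref{lem:boyle} the theorem
applies to every code $\widetilde X\to Y$.

\section{Open codes from synchronized systems}

We now drop the uniform lifting length. The counterexample in the following proof
is a variant of the system generated by the words $ab^kc^k$. That system is used in
\cite[Remark 5.3]{Jung} to rule out continuing codes, although it does admit an open
code onto the target considered there. We replace $b$ and $c$ by cycles which no
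code can identify.

\begin{thm}\label{thm:sync}
For an irreducible shift of finite type $Y$ of period $q$, the following are
equivalent.
\begin{enumerate}
\item $\sigma^q$ fixes a point of $Y$.
\item Every synchronized system $X$ which factors onto $Y$ and satisfies
$\hsyn(X)>h(Y)$ has an open factor code onto $Y$.
\end{enumerate}
\end{thm}

\begin{proof}
Assuming (1), we construct a code in Part I and show in Part II that it is open.
Part III gives a counterexample to (2) when (1) fails.

\medskip\noindent\textsf{Part I.}
Let $\sigma^qy^*=y^*$ with $y^*\in Y$, and let $X$ be as in (2). A factor code onto
$Y$ gives a continuous $\tau:X\to\Z/q\Z$ with $\tau\circ\sigma=\tau+1$. Take a
sufficiently long synchronizing word $v$ and pass to the $|v|$-block presentation.
Then $v$ becomes a synchronizing symbol $\alpha$, and $\tau(x)$ depends only on
$x_0$. Adding a constant to $\tau$, we may assume that $\tau(x)=0$ when
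$x_0=\alpha$.

A \emph{return word} is a word $\alpha u$ such that $\alpha$ does not occur in $u$
and $\alpha u\alpha\in\B(X)$. Its length is a multiple of $q$. Every bi-infinite
concatenation of return words belongs to $X$. Since $\hsyn(X)>h(Y)$, for some $\ell$
there are more than $e^{\ell h(Y)}$ words of length $\ell$ which are concatenations
of return words. Call a return word \emph{short} if its length is at most $\ell$,
and \emph{long} otherwise. The concatenations of short words form an irreducible
shift of finite type of entropy greater than $h(Y)$. If there is no long word, this
shift is $X$ by irreducibility, and Theorem \ref{thm:main} applies.

Otherwise let $\Gamma$ be the additive semigroup generated by the lengths of the
long words, and let $d=\gcd\Gamma$. Then $q$ divides $d$, and $\Gamma$ contains all
large multiples of $d$. Let $D=\delta_0\cdots\delta_{d-1}$ be a word of distinct new
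symbols. Let $X'$ be the set of bi-infinite concatenations of short words and copies
of $D$ in which each finite maximal run of copies of $D$ has total length in
$\Gamma$. The pieces of such a concatenation begin exactly at the symbols $\alpha$
and $\delta_0$, and only finitely many run lengths are excluded. So $X'$ is of
finite type. It is irreducible, because each of its words extends to one which
begins and ends with a short word. Also $h(X')>h(Y)$.

Define a code $\psi:X'\to Y$ by $\psi(x')=\sigma^{-i}y^*$, where $i$ is any
coordinate at which a piece of $x'$ begins. By Proposition \ref{prop:as} and Theorem
\ref{thm:ext} (or by \cite[Theorem 5.5]{Jung}), there is an open code $\xi:X'\to Y$
which agrees with $\psi$ on the orbit of $D^\infty$.

By a \emph{short word of} $x\in X$ we mean an occurrence of a short word which is
followed by $\alpha$. A \emph{hole} of $x$ is a maximal interval which meets no
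short word of $x$. A finite hole carries a concatenation of long words, so its
length is in $\Gamma$. Let $\Theta(x)\subset X'$ be the set of points obtained by
keeping the short words of $x$ and tiling each hole with copies of $D$ which begin
at coordinates $i$ with $\tau(\sigma^ix)=0$. If $x$ has a short word, then
$\Theta(x)$ is a single point. If not, $\Theta(x)$ consists of $d/q$ points in the
orbit of $D^\infty$, and $\xi$ maps each of them to $\sigma^{\tau(x)}y^*$. So we can
define
\[
\phi(x)=\xi(x'),\qquad x'\in\Theta(x).
\]
This map commutes with $\sigma$. Let $r$ be a radius of $\xi$. If a short word of
$x$ meets $[-r,r]$, then $x'_{[-r,r]}$ is determined by the short words which meet
$[-r,r]$. If none does, then $\phi(x)_0=y^*_{\tau(x)}$. Hence $\phi$ is a code.

\medskip\noindent\textsf{Part II.}
Fix $x\in X$ and $U=\{z\in X:z_{[-k,k]}=x_{[-k,k]}\}$. We show that $\phi(U)$ is a
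neighborhood of $\phi(x)$. Enlarging $k$, we may assume that $[-k,k]$ contains a
short word of $x$ if $x$ has any.

If $\alpha$ occurs arbitrarily far to the right in $x$, choose $j>k$ with
$x_j=\alpha$. Otherwise choose $j>k+\ell$ such that $\alpha$ does not occur in
$x_{[j-\ell,\infty)}$. Choose $i<-k$ in the symmetric way. By irreducibility,
$x_{[i,j]}$ extends to a word $\omega\in\B(X)$ indexed by $[i',j']$, where $j'$ is
its first occurrence of $\alpha$ at or after $j$, and $i'$ is its last at or before
$i$. Then $\omega_{[i',j')}$ is a concatenation of return words. The last of them is
long if $j'>j$, and the first is long if $i'<i$. It follows that the short ones are
exactly the short words of $x$ which meet $[i',j')$.

Let $\omega'$ be obtained from $\omega_{[i',j')}$ by replacing each long word with
the power of $D$ of the same length. There is an $x'\in\Theta(x)$ with
$x'_{[i',j')}=\omega'$ and with pieces beginning at $i'$ and $j'$. Indeed, if $x$
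has a short word, then every hole which meets $[i',j')$ borders a short word inside
$[i',j')$, so its tiling matches that in $\omega'$. If $x$ has none, we may start a
copy of $D$ at $i'$. This is allowed because $\omega_0=x_0$ and $\omega_{i'}=\alpha$
imply $\tau(\sigma^{i'}x)=0$.

Next we choose an open neighborhood $V$ of $x'$ in $X'$ such that every $z'\in V$
agrees with $x'$ on $[i',j']$ and has the following property: the run of copies of
$D$ extending to the right from $j'$, and the run extending to the left from $i'$,
have total lengths in $\Gamma\cup\{0,\infty\}$. Consider the right side. If $x$ has
a short word beginning at or after $j'$, then $x_{j'}=\alpha$, and the stretch from
$j'$ to the first such word is empty or a concatenation of long words. We let $V$
prescribe $x'$ as far as that short word. Otherwise $x'$ consists of copies of $D$
from $j'$ on. We let $V$ prescribe so many of them that their total length and all
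larger multiples of $d$ lie in $\Gamma$. The left side is treated in the same way.

Let $z'\in V$ contain infinitely many short words in both directions. Replace
$z'_{[i',j')}$ by $\omega_{[i',j')}$. Replace each maximal run of copies of $D$ in
the two remaining rays by a concatenation of long words of the same length. This is
possible because all these lengths are in $\Gamma$. The resulting sequence $z$ is a
concatenation of return words, so $z\in X$. Moreover $z\in U$ and
$\Theta(z)=\{z'\}$. Thus $\xi(z')\in\phi(U)$.

Such points $z'$ are dense in $V$, and $\phi(U)$ is compact. Hence $\phi(U)$
contains the open set $\xi(V)$, which contains $\phi(x)$. So $\phi$ is open. Its
image is a nonempty open subshift of the irreducible shift $Y$, so $\phi$ is onto.

\medskip\noindent\textsf{Part III.}
Suppose that $\sigma^q$ fixes no point of $Y$. Then $Y$ is not a single orbit, so it
has infinitely many periodic orbits. Let $I$ be a vertex of the graph $G$ of $Y$.
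Choose a multiple $m$ of $q$ so large that $G$ has cycles at $I$ of lengths $m$ and
$m+q$. Let $B$ and $C$ be words of these two lengths, all of whose symbols are new
and distinct.

Form a labeled graph as follows. Replace each edge of $G$ by two parallel edges,
each labeled by its own name. For each $k\ge1$, attach at $I$ a new cycle labeled
$B^kC^k$. Let $X$ be the shift space whose words are the labels of finite paths. It
is irreducible. The name of a doubled edge labels only one edge, so it is
synchronizing. Counting paths in the doubled graph gives
$\hsyn(X)\ge h(Y)+\log2$. Identifying the parallel edges again, and sending $B$ and
$C$ to the two chosen cycles of $G$, gives a 1-block factor code from $X$ onto $Y$.

Now let $\phi:X\to Y$ be any code. The periodic points $B^\infty$ and $C^\infty$
belong to $X$. Their images $y_B$ and $y_C$ are fixed by $\sigma^m$ and
$\sigma^{m+q}$, respectively. They lie in different orbits, for otherwise both would
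be fixed by $\sigma^q$. Choose $y\in Y$ which is left asymptotic to $y_B$ and right
asymptotic to a point of a third periodic orbit. The orbit closure of $y$ does not
contain $y_C$, so some word of $y_C$ does not occur in $y$. Choose $k$ so large that
this word occurs in $\phi(x)$ whenever $C^k$ occurs in $x$.

Let $U=\{x\in X:x_{[0,km)}=B^k\}$, an open set containing $B^\infty$. If $x\in U$,
then either its run of copies of $B$ continues forever to the right, or the run is
followed by $C^k$. In the first case $\phi(x)$ is right asymptotic to $y_B$. In the
second it contains a word which does not occur in $y$. So $\phi(U)$ contains no
shift of $y$. But $\sigma^{-tm}y\to y_B\in\phi(U)$ as $t\to\infty$. Therefore
$\phi(U)$ is not open, and (2) fails.
\end{proof}

\end{document}
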